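\documentclass[12pt,a4paper,oneside]{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem*{rem*}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Hn}{\mathbb{H}^n}
\newcommand{\F}{\mathcal{F}}
\DeclareMathOperator{\re}{Re}

\title{The Poisson kernel of a hyperbolic half-space\\
by one residue computation
\footnotetext{MS Classification: Primary 60J45, 60J65; Secondary 58J65, 33C10.
{\it Key words and phrases}: hyperbolic Brownian motion, Poisson kernel,
Macdonald function.}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the representation formula of Byczkowski, Graczyk
and St\'os for the Poisson kernel of a half-space in $\Hn$, $n\geq3$,
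including the explicit form of its weight function. After a Fourier
transform, the formula is a single instance of the residue theorem.
We also obtain the exact decay of the kernel at infinity directly from
a convolution identity.
\end{abstract}

\section{Introduction}

The exit distribution of Brownian motion from a half-space $\{x_n>a\}$ is
one of the basic objects of potential theory on the real hyperbolic space
$\Hn$. Its Fourier transform is a quotient of two Macdonald functions
(see \cite{BTF} for the hyperbolic plane). Byczkowski, Graczyk and St\'os
inverted this transform. Their main result \cite[Theorem 3.2]{BGS} writes
the Poisson kernel as the integral of an elementary function against a
weight $w_\lambda$, which is computed in \cite[Theorem 3.3]{BGS}.
Its chief application \cite[Theorem 4.8]{BGS} is that the kernel decays
like $|y|^{2-2n}$. (Theorem numbers refer to the preprints listed in the
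bibliography.) The purpose of this note is to prove these three theorems
by a shorter route.

The original proof subtracts two terms of an asymptotic expansion from the
quotient, constructs $w_\lambda$ by Laplace inversion, evaluates Hankel
integrals, and assembles the result from three moment identities for
$w_\lambda$. Byczkowski and Ryznar \cite{BR} simplified and extended the
argument by passing to hitting times of Bessel processes, but they take
the construction of $w_\lambda$ and its moments from \cite{BGS}.
Hamana and Matsumoto \cite[Theorem 3.3]{HM} found a partial fraction
decomposition of the quotient and used it to compute the laws of those
hitting times. The decay of the kernel received a much shorter proof in
\cite{BCGM}, by way of another Laplace inversion and a different integral
formula, involving $J_\nu$ and $Y_\nu$.

We start from the right-hand side of the representation formula.
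Its elementary factor is an integral of Euclidean Poisson kernels, so its
Fourier transform can be read off. What remains is the residue theorem for
the quotient multiplied by one rational function. This function makes the
contributions of both $0$ and $\infty$ vanish. No transform has to be
inverted and no moment of $w_\lambda$ has to be computed; Hankel integrals
and hitting-time densities do not appear.

The closest earlier computation is that of \cite{HM}, whose rational
function consists of the first two of our three terms. The third term is
what ties the residue theorem directly to the formula of \cite{BGS}.
Integration around the negative half-axis and the computation of the jump
there go back to \cite{BGS}. One-dimensional Cauchy kernels, paired with a
primitive of $w_\lambda$, occur in \cite{BR}.

Section 2 lists the classical facts on Bessel functions that we use and
rederives the Fourier transform of the kernel. Section 3 contains the
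representation formula, Theorem \ref{rep}, followed by the properties of
$w_\lambda$. Section 4, which is independent of Section 3, treats the decay
at infinity. No result of the papers mentioned above is assumed.

\section{Preliminaries}

Throughout, $n\geq3$, $x>a>0$, $y\in\R^{n-1}$ and
\[
 \nu=\frac{n-1}{2},\qquad s=\frac n2-1,\qquad \lambda=x-a,\qquad
 q=\frac xa,\qquad \rho=|y|.
\]
The letters $c,C$ stand for positive constants. We write
$\F f(\xi)=\int_{\R^{n-1}}e^{i\langle\xi,y\rangle}f(y)\,dy$.
The Euclidean Poisson kernel and its transform are
\cite[Chapter I, Theorem 1.14]{SW}
\begin{equation}\label{eucl}
 p_t(y)=\frac{\Gamma(n/2)}{\pi^{n/2}}\,\frac{t}{(t^2+\rho^2)^{n/2}},
 \qquad \F p_t(\xi)=e^{-t|\xi|},\qquad t>0.
\end{equation}

Let $I_\nu,K_\nu$ be the modified Bessel functions and put
$k(z)=2^{1-\nu}z^\nu K_\nu(z)/\Gamma(\nu)$. The following facts are
classical; see \cite[Chapter 10]{DLMF} and, for the zeros,
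\cite[\S15.7]{W}. Note that $\nu\geq1$.

\begin{itemize}
\item[(B1)] We have $k''-(n-2)k'/z=k$, and
\[
 k(r)=\frac1{\Gamma(\nu)}\int_0^\infty e^{-u-r^2/(4u)}u^{\nu-1}du\in(0,1],
 \qquad r\geq0.
\]
\item[(B2)] Uniformly in $|\arg z|\leq\pi$, we have $k(z)=1+o(z)$ as
$z\to0$, and
\[
 K_\nu(z)=\sqrt{\frac{\pi}{2z}}\,e^{-z}
 \Bigl(1+\frac{\nu^2-1/4}{2z}+O(z^{-2})\Bigr),\qquad z\to\infty.
\]
On the positive half-axis, $I_\nu(u)\sim(u/2)^\nu/\Gamma(\nu+1)$ at $0$
and $I_\nu(u)\sim e^u/\sqrt{2\pi u}$ at $\infty$.
\item[(B3)] For even $n$, the function $e^zk(z)$ is a polynomial.
For odd $n$, the function $k$ is holomorphic in $\C\setminus(-\infty,0]$
and continues analytically across each edge of the cut, where
\[
 K_\nu(-u\pm i0)=(-1)^\nu K_\nu(u)\mp i\pi I_\nu(u)\neq0,\qquad u>0.
\]
\item[(B4)] In both cases $k$ has finitely many zeros $z_j$ (possibly
none). They satisfy $\re z_j<0$ and $K_\nu'(z_j)=-K_{\nu-1}(z_j)\neq0$.
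At a real zero we take $\arg z_j=\pi$.
\end{itemize}

In the model $\Hn=\R^{n-1}\times(0,\infty)$, hyperbolic Brownian motion has
the generator $\Delta=x_n^2\sum_{i=1}^n\partial_i^2-(n-2)x_n\partial_n$.
By translation invariance we may start it at $(0,x)$. It is then the
process $X=(\tilde X,X_n)$ with
\[
 X_n(t)=xe^{B_n(t)-(n-1)t},\qquad \tilde X(t)=\int_0^tX_n\,d\tilde B,
\]
where $(\tilde B,B_n)$ is a Brownian motion in $\R^n$ whose coordinates
have variance $2t$. The time $\tau=\inf\{t:X_n(t)=a\}$ is almost surely
finite. The Poisson kernel $P_a(x,\cdot)$ is the density of
$\tilde X(\tau)$. The next lemma is known (\cite{BTF}, \cite{BGS},
\cite{BR}).

\begin{lem}\label{fourier}
The law of $\tilde X(\tau)$ has a continuous density
$P_a(x,y)=P_a(x,\rho)$, which is nonincreasing in $\rho$, and
\begin{equation}\label{FT}
 \F[P_a(x,\cdot)](\xi)=\frac{k(x|\xi|)}{k(a|\xi|)}.
\end{equation}
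\end{lem}

\begin{proof}
By (B1), the function $f(y,x_n)=e^{i\langle\xi,y\rangle}k(x_n|\xi|)$ is
bounded and $\Delta f=0$. So $f(X)$ is a bounded martingale, and stopping
it at $\tau$ gives
$k(x|\xi|)=k(a|\xi|)\,Ee^{i\langle\xi,\tilde X(\tau)\rangle}$.
The quotient in \eqref{FT} is integrable by (B2), so a continuous density
exists. Given $B_n$, the vector $\tilde X(\tau)$ is centered Gaussian, with
covariance $2\int_0^\tau X_n^2\,dt$ times the identity. A mixture of such
densities is radial and nonincreasing.
\end{proof}

\section{Poisson kernel of a half-space}

Set
\[
 G(z)=e^{\lambda z/a}\,\frac{k(qz)}{k(z)}
     =q^\nu e^{\lambda z/a}\,\frac{K_\nu(qz)}{K_\nu(z)},
\]
so that the right-hand side of \eqref{FT} is $e^{-\lambda|\xi|}G(a|\xi|)$.
By (B4), the poles of $G$ are simple, and the residue at $z_j$ is
\[
 b_j=-q^\nu e^{\lambda z_j/a}\,\frac{K_\nu(qz_j)}{K_{\nu-1}(z_j)}.
\]
For odd $n$, (B3) gives $G(-u-i0)-G(-u+i0)=2\pi i(-1)^\nu h(u)$, where
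\[
 h(u)=q^\nu e^{-\lambda u/a}\,
 \frac{I_\nu(qu)K_\nu(u)-I_\nu(u)K_\nu(qu)}{K_\nu^2(u)+\pi^2I_\nu^2(u)}.
\]
We collect the residues and the jump in one complex measure $\mu$:
\begin{equation}\label{mu}
 \int f\,d\mu=\sum_jb_jf(z_j)+(-1)^\nu\int_0^\infty f(-u)h(u)\,du,
\end{equation}
the last term being omitted for even $n$. By (B2), $h(u)$ is $O(u^{n-1})$
at $0$ and $O(e^{-2u})$ at $\infty$. Together with (B4), this gives
\begin{equation}\label{conv}
 \int\bigl(|\zeta|+|\zeta|^{-2}\bigr)\,|\mu|(d\zeta)<\infty,\qquad
 \re\zeta\leq-c|\zeta|\ \text{ on the support of }\mu.
\end{equation}

\begin{lem}\label{res}
For $z>0$ let
\[
 R_z(\zeta)=\frac1{z-\zeta}+\frac1\zeta-\frac{a}{\lambda\zeta^2}.
\]
Then $\int R_z\,d\mu=G(z)$.
\end{lem}

\begin{proof}
Integrate $GR_z/(2\pi i)$ over the positively oriented boundary of the
annulus $\varepsilon<|\zeta|<1/\varepsilon$, slit along the negative
half-axis if $n$ is odd, and let $\varepsilon\to0$.

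At infinity $G$ is bounded, by (B2), and $R_z(\zeta)=O(\zeta^{-2})$.
Thus the integral over the outer circle tends to $0$. At the origin,
again by (B2),
\begin{align*}
 G(\zeta)R_z(\zeta)
 &=-\frac{a}{\lambda\zeta^2}
 \Bigl(1+\frac{\lambda\zeta}{a}+o(\zeta)\Bigr)
 \Bigl(1-\frac{\lambda\zeta}{a}+O(\zeta^2)\Bigr)\\
 &=-\frac{a}{\lambda\zeta^2}+o(\zeta^{-1}).
\end{align*}
Since $\oint\zeta^{-2}d\zeta=0$, the integral over the inner circle also
tends to $0$. The two edges of the slit, if present, contribute
$-(-1)^\nu\int_0^\infty R_z(-u)h(u)\,du$ in the limit. The residues
inside the contour add up to $-G(z)+\sum_jb_jR_z(z_j)$. In view of
\eqref{mu}, the residue theorem is the required identity.
\end{proof}

Define the weight by
\begin{equation}\label{w}
 w_\lambda(v)=\frac1{\lambda a}\int\zeta e^{\zeta v}\mu(d\zeta),
 \qquad v\geq0.
\end{equation}
Explicitly, $w_\lambda=w_{1,\lambda}$ for even $n$ and
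$w_\lambda=w_{1,\lambda}+w_{2,\lambda}$ for odd $n$, where
\[
 w_{1,\lambda}(v)=\frac1{\lambda a}\sum_jb_jz_je^{z_jv},\qquad
 w_{2,\lambda}(v)=\frac{(-1)^{\nu+1}}{\lambda a}
 \int_0^\infty uh(u)e^{-uv}du.
\]
These are the expressions of \cite[Theorem 3.3]{BGS}. In that paper the
weight is introduced through its Laplace transform, which we recover in
\eqref{laplace}.

\begin{thm}[Representation formula]\label{rep}
For all $n\geq3$, $x>a>0$ and $\rho\geq0$,
\begin{equation}\label{main}
 P_a(x,\rho)=\frac{\Gamma(s)}{2\pi^{n/2}}\,
 \frac{\lambda}{(\lambda^2+\rho^2)^{s+1}}
 \int_0^\infty\frac{w_\lambda(v)L(\lambda,\rho,v)}
 {((\lambda+av)^2+\rho^2)^s}\,dv.
\end{equation}
Here the integral converges absolutely and, with $U=\lambda^2+\rho^2$ and
$V=(\lambda+av)^2+\rho^2$,
\[
 L(\lambda,\rho,v)=s(V-U)V^s-U(V^s-U^s).
\]
Moreover, for $z>0$,
\begin{equation}\label{laplace}
 \lambda\int_0^\infty e^{-zv}w_\lambda(v)\,dv
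 =\frac za\,G(z)-q^s\Bigl(\frac za-\frac{(\nu^2-1/4)\lambda}{2ax}\Bigr).
\end{equation}
\end{thm}

\begin{proof}
Let $S(y)$ be the right-hand side of \eqref{main}. The function
\[
 \frac{L}{U^{s+1}V^s}=V^{-s}-U^{-s}+s(V-U)U^{-s-1}
\]
vanishes at $v=0$ and has $v$-derivative
$2sa(\lambda+av)(U^{-n/2}-V^{-n/2})$. Since $s\Gamma(s)=\Gamma(n/2)$,
comparison with \eqref{eucl} shows that
\[
 \frac{\Gamma(s)}{2\pi^{n/2}}\,\frac{L}{U^{s+1}V^s}
 =-a\int_0^vD_t(y)\,dt,\qquad
 D_t=p_{\lambda+at}-\Bigl(1+\frac{at}\lambda\Bigr)p_\lambda.
\]
Insert this and \eqref{w} into $S$, and integrate in $v$ first. As
$\int_t^\infty\zeta e^{\zeta v}dv=-e^{\zeta t}$, we obtain
\[
 S(y)=\int\!\!\int_0^\infty e^{\zeta t}D_t(y)\,dt\,\mu(d\zeta).
\]
Fubini's theorem applies because $\|D_t\|_\infty+\|D_t\|_1\leq C(1+t)$
and, by \eqref{conv},
\[
 \int_t^\infty|\zeta e^{\zeta v}|\,dv\leq Ce^{-c|\zeta|t},\qquad
 \int\!\!\int_0^\infty(1+t)e^{-c|\zeta|t}\,dt\,|\mu|(d\zeta)<\infty.
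\]
The same bounds show that $S$ is continuous and integrable, and that its
Fourier transform may be taken under the integral signs. For
$r=|\xi|>0$, \eqref{eucl} and Lemma \ref{res} give
\begin{align*}
 \F S(\xi)
 &=e^{-\lambda r}\int\!\!\int_0^\infty
 e^{\zeta t}\Bigl(e^{-art}-1-\frac{at}\lambda\Bigr)dt\,\mu(d\zeta)\\
 &=e^{-\lambda r}\int R_{ar}\,d\mu=e^{-\lambda r}G(ar).
\end{align*}
This is the transform in \eqref{FT}. Hence $S=P_a(x,\cdot)$, and
\eqref{main} is proved.

Finally, $\zeta/(z-\zeta)=z/(z-\zeta)-1$, so \eqref{w} and
Lemma \ref{res} give
\[
 \lambda a\int_0^\infty e^{-zv}w_\lambda(v)\,dv
 =\int\frac{\zeta}{z-\zeta}\,\mu(d\zeta)=zG(z)-\alpha z-\beta
\]
with $\alpha,\beta$ independent of $z$. The left-hand side tends to $0$
as $z\to\infty$, since $w_\lambda$ is bounded. By (B2),
$zG(z)=q^s\bigl(z-(\nu^2-1/4)\lambda/(2x)\bigr)+o(1)$.
This determines $\alpha$ and $\beta$ and yields \eqref{laplace}.
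\end{proof}

The remaining assertions of \cite[Theorem 3.3]{BGS} were not needed above.
For completeness we include them in the following form. As in \cite{BGS},
they come from the mean value theorem and dominated convergence.

\begin{prop}\label{weight}
Uniformly for $v\geq0$ and for $\lambda>0$ in a bounded set,
\[
 |w_{1,\lambda}(v)|\leq Ce^{-cv},\qquad
 0\leq(-1)^{\nu+1}w_{2,\lambda}(v)\leq C(1+v)^{-n-1}.
\]
Furthermore,
\begin{align*}
 \lim_{x\to a+}w_{1,\lambda}(v)&=\frac1{a^2}\sum_jz_j^2e^{z_jv},\\
 \lim_{x\to a+}w_{2,\lambda}(v)&=\frac{(-1)^{\nu+1}}{a^2}
 \int_0^\infty\frac{ue^{-uv}\,du}{K_\nu^2(u)+\pi^2I_\nu^2(u)},\\
 \lim_{v\to\infty}v^{n+1}w_{2,\lambda}(v)&=
 \frac{(-1)^{\nu+1}n!}{2^{n-2}\Gamma(\nu)\Gamma(\nu+1)}\,
 \frac{q^{n-1}-1}{\lambda a}.
\end{align*}
The statements about $w_{2,\lambda}$ refer to odd $n$.
\end{prop}

\begin{proof}
By (B4), $b_j/\lambda\to z_j/a$ as $\lambda\to0$. This gives both
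statements about $w_{1,\lambda}$.

The numerator $N=I_\nu(qu)K_\nu(u)-I_\nu(u)K_\nu(qu)$ vanishes at $q=1$,
and
\[
 \partial_qN=u\bigl[I_\nu'(qu)K_\nu(u)-I_\nu(u)K_\nu'(qu)\bigr].
\]
At $q=1$ this equals $1$, by the Wronskian identity. The recurrences
$2I_\nu'=I_{\nu-1}+I_{\nu+1}$ and $-2K_\nu'=K_{\nu-1}+K_{\nu+1}$, with the
leading asymptotics at $0$ and $\infty$, show that $I_\nu'/I_\nu$ and
$-K_\nu'/K_\nu$ lie between $0$ and $C(1+1/u)$. For bounded $q\geq1$ we
therefore have
\[
 0\leq\partial_qN\leq C(1+u)I_\nu(qu)K_\nu(u)\leq Ce^{(q-1)u}.
\]
Since $q-1=\lambda/a$, it follows that
\[
 0\leq\frac{h(u)}\lambda\leq\frac{C}{K_\nu^2(u)+\pi^2I_\nu^2(u)}
 \leq Cu^{n-1}e^{-2u},
\]
and that $ah/\lambda\to(K_\nu^2+\pi^2I_\nu^2)^{-1}$ as $\lambda\to0$.
This proves the bound for $w_{2,\lambda}$ and, by dominated convergence,
its limit as $x\to a+$. For the last limit, substitute $u=t/v$ and note
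that $h(u)/u^{n-1}$ is bounded and, by (B2), tends to
$(q^{n-1}-1)/(2^{n-2}\Gamma(\nu)\Gamma(\nu+1))$ as $u\to0$.
\end{proof}

\noindent{\bf Example.}
For $n=4$ we have $e^zk(z)=1+z$ and $G(z)=(1+qz)/(1+z)$. Thus
$\mu=-(\lambda/a)\delta_{-1}$, $w_\lambda(v)=a^{-2}e^{-v}$ and
$L=(V-U)^2$. We recover the formula
\begin{equation}\label{four}
 P_a(x,\rho)=\frac{\lambda}{2\pi^2(\lambda^2+\rho^2)^2}
 \int_0^\infty\frac{v^2(2\lambda+av)^2e^{-v}}{(\lambda+av)^2+\rho^2}\,dv
\end{equation}
of \cite[Corollary 3.4]{BGS}.

\section{Asymptotic behavior}

The Poisson kernel of the whole space $\Hn$ is
\[
 H_x(y)=\gamma_n\Bigl(\frac{x}{x^2+\rho^2}\Bigr)^{n-1},\qquad
 \gamma_n=\frac{\Gamma(n-1)}{\pi^\nu\Gamma(\nu)}.
\]
Euler's integral writes it as a mixture of Gaussian densities,
\[
 H_x(y)=\frac1{\Gamma(\nu)}\int_0^\infty
 \Bigl(\frac u{\pi x^2}\Bigr)^\nu e^{-u\rho^2/x^2}\,e^{-u}u^{\nu-1}du.
\]
So $H_x$ is a probability density and $\F H_x(\xi)=k(x|\xi|)$, by (B1).
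Formula \eqref{FT} now says that
\begin{equation}\label{semi}
 H_x=H_a*P_a(x,\cdot).
\end{equation}
Both sides are continuous, so this holds at every point.

In \cite{BGS}, identity \eqref{semi} serves to show that certain moments
of $w_\lambda$ vanish. Its analogue for Bessel hitting times is used in
\cite{BR} and \cite{BMR} to find the order and the constant of their tails;
see also \cite{H}. We apply that idea directly to the densities in
\eqref{semi}. The splitting below is the usual one for convolutions of
regularly varying tails (cf.\ \cite[\S VIII.8]{F}), and the last step is
that of the monotone density theorem.

\begin{thm}\label{decay}
We have
\[
 \lim_{\rho\to\infty}\rho^{2n-2}P_a(x,\rho)=\gamma_n(x^{n-1}-a^{n-1}).
\]
\end{thm}

\begin{proof}
Write $P=P_a(x,\cdot)$, $m=2n-2$ and $\ell=\gamma_n(x^{n-1}-a^{n-1})$.
Fix $0<\varepsilon<1$. The function
\[
 \eta\mapsto\rho^mH_a(y-\eta)\,
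 \mathbf 1_{\{|y-\eta|\geq\varepsilon\rho\}}
\]
is bounded by $\gamma_na^{n-1}\varepsilon^{-m}$ and tends pointwise to
$\gamma_na^{n-1}$ as $\rho=|y|\to\infty$. Its integral against the
probability density $P$ has the same limit. Since
$\rho^mH_x(y)\to\gamma_nx^{n-1}$, identity \eqref{semi} gives
\[
 \rho^m\int_{|y-\eta|<\varepsilon\rho}H_a(y-\eta)P(\eta)\,d\eta
 \longrightarrow\ell.
\]
On this ball $P((1+\varepsilon)\rho)\leq P(\eta)\leq
P((1-\varepsilon)\rho)$, by Lemma \ref{fourier}, and the integral of
$H_a(y-\cdot)$ over the ball tends to $1$. Therefore
\[
 (1-\varepsilon)^m\ell\leq\liminf_{\rho\to\infty}\rho^mP(\rho)
 \leq\limsup_{\rho\to\infty}\rho^mP(\rho)\leq(1+\varepsilon)^m\ell.
\]
It remains to let $\varepsilon\to0$.
\end{proof}

\begin{rem*}
For $n=4$, formula \eqref{four} gives
\[
 \rho^6P_a(x,\rho)\longrightarrow
 \frac{4\lambda(\lambda^2+3\lambda a+3a^2)}{\pi^2}
 =\frac{4(x^3-a^3)}{\pi^2},
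\]
in agreement with $\gamma_4=4/\pi^2$. Theorem \ref{decay}, like
\cite[Theorem 4.8]{BGS}, concerns fixed $x$. Joint limits in $(x,\rho)$
and uniform two-sided bounds are treated in \cite{BCGM} and \cite{BMR}.
\end{rem*}

\end{document}
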